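\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Equilateral sets in rounded cubes]{Equilateral sets in rounded cubes:
Superlinear growth and radius cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many equilateral points survive when a cube is rounded?
Swanepoel conjectured that the norm with unit ball
$B_\infty^d+\eps B_2^d$ admits only $O(d)$ of them for a suitable small
$\eps$.  We disprove this conjecture and find the true exponent.
For every $0<\eps\leq1$, the maximum lies between constant multiples of
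$d^{5/4}$ and $d^{5/4}(\log d)^{3/4}$.  Rounding by an $\ell_p$ ball
gives the exponent $1+1/(2p)$ for every integer $p\geq1$.
For Euclidean rounding we also determine the dependence on the radius,
up to a logarithmic factor.  The maximum is linear in $d$ precisely
when $\eps$ has order at least $\sqrt d$.
\end{abstract}

\maketitle

\section{Introduction}

How large can an equilateral set be when the unit ball is a slightly
rounded cube?  Let $e(X)$ denote the largest size of an equilateral set
in a normed space $X$.  Petty and Soltan proved that $e(X)\leq2^d$ in
dimension $d$, with equality only for $\ell_\infty^d$
\cite{Petty1971,Soltan1975}.  Smoothing the cube can destroy almost all
of these points.  Chalmers and Ziegler showed that $e(\ell_p^d)=d+1$
whenever $d\geq2$ and $\max\{6,2d(\log d)^2\}\leq p<\infty$
\cite{ChalmersZiegler2026}.

Swanepoel proposed another smoothing, the rounded cube
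$B_\infty^d+\eps B_2^d$ with $\eps$ small, where $B_p^d$ is the unit
ball of $\ell_p^d$.  He noted that for $d=3$ the maximum drops from
eight to five, by results in \cite{SchurmannSwanepoel2006}.  He then
conjectured that there is a constant $C$ such that, in each dimension
$d$, some $\eps>0$ makes the maximum at most $Cd$
\cite[Section~3, Conjecture~5]{Swanepoel2018}.
For general $d$, the only earlier bounds known to us are $2^d$ from
above and $d+1$ from below.  The latter holds for every
permutation-invariant norm \cite{Kobos2014}.

We answer two questions.  What is the order of the maximum when $\eps$
is small?  How large must $\eps$ be for a linear bound to hold?
For an integer $p\geq1$ and a real $\eps>0$, let $e_p(d,\eps)$ be the
largest size of an equilateral set for the norm with unit ball
\[
 B_\infty^d+\eps B_p^d.
\]
Swanepoel's conjecture concerns $p=2$.

No small radius gives a linear bound.
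\begin{theorem}[Superlinear growth]\label{thm:lower}
 For every integer $p\geq1$ there is a constant $c_p>0$ such that
 \[
 e_p(d,\eps)\geq\frac{c_p\,d^{1+1/(2p)}}{\sqrt{1+\eps}}
 \qquad\text{for all }d\geq1\text{ and }\eps>0.
 \]
\end{theorem}

The proof amplifies a seed of signed points.  The seed has a positive
and a negative point of each type, and distances between different
types do not depend on the signs.  Proposition~\ref{prop:seed} fits
$kR$ types into $O_p(R)$ coordinates.  When $R$ is a large multiple of
$k^p$ and $\eps\leq1$, Lemma~\ref{lem:amplify} turns $R$ relabelled
seeds into $kR^2$ equilateral points in $O_p(R^2)$ coordinates.

The exponent of $d$ in Theorem~\ref{thm:lower} is best possible.
\begin{theorem}[Polynomial ceiling]\label{thm:upper}
 For every integer $p\geq1$ there is a constant $C_p$ such that
 \[
 e_p(d,\eps)\leq C_p\,d^{1+1/(2p)}(\log d)^{(p+1)/(2p)}
 \qquad\text{for all }d\geq2\text{ and }\eps>0.
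 \]
\end{theorem}

In particular, $e_2(d,\eps)=d^{5/4+o(1)}$ uniformly for $0<\eps\leq1$,
and Swanepoel's conjecture is false.  The conjecture is posed for small
$\eps$, although its displayed statement does not repeat that
restriction.  Some restriction is needed, since a very large radius
gives a nearly Euclidean ball.  The next theorem covers every radius.

\begin{theorem}[Radius cost of a linear bound]\label{thm:radius}
 There are absolute constants $c,C>0$ with the following property.
 If $d\geq2$, $\eps>0$ and $\Theta=2+d/(1+\eps)^2$, then
 \[
 c\,d\,\Theta^{1/4}\leq e_2(d,\eps)
 \leq C\,d\,\Theta^{1/4}(\log\Theta)^{3/4}.
 \]
 Hence a sequence of radii $\eps_d$ satisfies $e_2(d,\eps_d)=O(d)$ if
 and only if $\liminf_{d\to\infty}\eps_d/\sqrt d>0$.
\end{theorem}

At such radii the rounded cube is within a bounded factor of a
Euclidean ball, because $B_\infty^d\subset\sqrt d\,B_2^d$.

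Both halves of the argument start from ideas in
\cite{ChalmersZiegler2026}.  The device of combining sign-independent
distances with the rows of a Walsh matrix appears in Xiong's
counterexample to Kusner's conjecture \cite{Xiong2026}, and Chalmers and
Ziegler use it to obtain linear excess.  Those constructions begin with
as many types as coordinates.  Our seed has an unbounded number of
types per coordinate, and we relabel it from one Walsh column to the
next.  The relabelling is a universal hash family
\cite{CarterWegman1979}, and its pairing with Walsh rows resembles the
unbiased bases of Wocjan and Beth \cite{WocjanBeth2005}.

For the upper bounds we follow \cite{ChalmersZiegler2026} in testing a
distance matrix on the kernel of a low-rank approximation, a step that
also occurs in Tverberg's proof of the Graham--Pollak theorem
\cite{Tverberg1982}.  Approximate rank arguments for equilateral sets
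go back to Smyth and to Alon and Pudl\'ak
\cite{Smyth2001,AlonPudlak2003}; see \cite{GeXuZhou2026} for recent
bounds in $\ell_p^d$.  Here the approximation is piecewise polynomial
with adaptively chosen knots, in the spirit of
\cite{BirmanSolomyak1967}, and its error is measured in the trace norm.
The proofs below do not depend on any of the cited results.

\section{Construction and superlinear growth}

Fix an integer $p\geq1$ and a radius $\eps>0$.  Put $t_+=\max\{t,0\}$
and
\[
 \delta=\frac1\eps,\qquad
 \phi(t)=(|t|-\delta)_+^p,\qquad
 \Phi(z)=\sum_\ell\phi(z_\ell).
\]
Then $\Phi(z)^{1/p}$ is the $\ell_p$ distance from $z$ to
$\delta B_\infty^d$.  Thus $\{\Phi=1\}$ is the boundary of
$\delta(B_\infty^d+\eps B_p^d)$.  Call $\Phi(x-y)$ the \emph{weight} of
the pair $x,y$.  After scaling, a set is equilateral exactly when every
pair of distinct points has weight $1$.  Weights add when coordinates
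are concatenated, so zero coordinates may be appended freely.
The standard basis vectors, multiplied by $\delta+2^{-1/p}$, show that
\begin{equation}\label{eq:trivial}
 e_p(d,\eps)\geq d.
\end{equation}
We write $[\mathcal P]$ for $1$ if the statement $\mathcal P$ holds and
for $0$ otherwise.

Every coordinate in the construction comes from the following lemma.

\begin{lemma}[One coordinate]\label{lem:coordinate}
 Let $U$ and $W$ be disjoint subsets of a finite set $\Omega$.  Suppose
 that $h:U\cup W\to\R$ takes its values in an interval of length
 $\delta$.  There is a coordinate $x:\Omega\to\R$ that gives weight
 $(h_i-h_j)_+^p$ to each pair with $i\in U$ and $j\in W$, and weight
 zero to all other pairs.
\end{lemma}
\begin{proof}
 Translate $h$ into $[0,\delta]$.  Take $x=\delta+h$ on $U$, $x=h$ on
 $W$, and $x=\delta$ elsewhere.  If $i\in U$ and $j\in W$, then
 $|x_i-x_j|=\delta+h_i-h_j$.  Any other pair has both values in
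 $[0,\delta]$ or both in $[\delta,2\delta]$.
\end{proof}

Let $\Lambda$ be a finite set of \emph{types} and let $\lambda>0$.
A \emph{seed of scale $\lambda$} on $\Lambda$ is a family of vectors
$y_{\tau,u}$, indexed by $\tau\in\Lambda$ and $u\in\{-1,1\}$, such that
\begin{equation}\label{eq:seed}
 \Phi(y_{\tau,u}-y_{\tau',u'})
 =\lambda\bigl(\beta(\tau,\tau')-[\tau=\tau']\,uu'\bigr)
\end{equation}
for all indices and some function $\beta$.  We call $\beta$ the
\emph{load}.  It is necessarily symmetric and nonnegative, with
$\beta(\tau,\tau)=1$.

\begin{lemma}[Walsh amplification]\label{lem:amplify}
 Let $q$ be a power of two and let $n\geq\eps^p$ be an integer.
 Suppose that $q$ seeds of scale $1/q$ on $\Lambda$ lie in $\R^r$, and
 that their loads satisfy
 \[
 \bar\beta(\tau,\tau'):=\frac1q\sum_{\nu=1}^q\beta_\nu(\tau,\tau')\leq1
 \qquad(\tau\ne\tau').
 \]
 Then there are $q|\Lambda|$ equilateral points in dimension
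 $qr+n|\Lambda|$.
\end{lemma}
\begin{proof}
 Denote the seeds by $y^1,\ldots,y^q$.  Let $H$ be the $q$-by-$q$
 Walsh matrix, whose entries are $\pm1$ and whose rows are orthogonal.
 For $\tau\in\Lambda$ and $1\leq\xi\leq q$, put
 \[
 z_{\tau,\xi}=
 \bigl(y^1_{\tau,H_{\xi1}},\ldots,y^q_{\tau,H_{\xi q}}\bigr)\in\R^{qr}.
 \]
 By \eqref{eq:seed}, two points of the same type with $\xi\ne\xi'$ have
 weight
 \[
 \frac1q\sum_{\nu=1}^q(1-H_{\xi\nu}H_{\xi'\nu})=1.
 \]
 Points of different types $\tau,\tau'$ have weight
 $\bar\beta(\tau,\tau')$, whatever their rows.

 We supply the missing weight one type at a time, as in Fr\'echet's
 embedding of a finite metric space.  Order the types.  For each
 $\tau$, let $U$ consist of the points of type $\tau$ and let $W$
 consist of the points of later types.  Take $h=0$ on $U$, and
 \[
 h=-\left(\frac{1-\bar\beta(\tau,\tau')}{n}\right)^{1/p}
 \]
 on each later type $\tau'$.  Since $n^{-1/p}\leq\delta$,
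 Lemma~\ref{lem:coordinate} applies.  Append $n$ copies of the
 resulting coordinate.  Together, these $n|\Lambda|$ coordinates add
 $1-\bar\beta(\tau,\tau')$ between different types and nothing within a
 type.  Every pair now has weight $1$.
\end{proof}

We need a seed with many more types than coordinates, and with a load
that is small on average.  Its types are binary words.  Write
$\tau\sim_i\tau'$ if the words $\tau,\tau'$ agree in their first $i$
bits, and put
\[
 M=(2p+2)^p.
\]

\begin{proposition}[Compressed seed]\label{prop:seed}
 Let $R=2^\rho$ and $k=2^\kappa$, with integers $0\leq\kappa\leq\rho$.
 If $\lambda>0$ and $M\lambda k^p\leq\delta^p$, there is a seed of
 scale $\lambda$ on $\{0,1\}^{\rho+\kappa}$ in $2^{p+3}R$ coordinates
 whose load satisfies
 \begin{equation}\label{eq:load}
 \beta(\tau,\tau')\leq[\tau\sim_\rho\tau']
 +Mk^p\sum_{s=1}^{\kappa}2^{-2s/3}\,
   [\tau\sim_{\rho-\lfloor s/3\rfloor}\tau'].
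 \end{equation}
\end{proposition}
\begin{proof}
 We begin with $R$ coordinates that see only the first $\rho$ bits.
 The remaining coordinates, supplied by Lemma~\ref{lem:filter} below,
 cancel the unwanted dependence on signs.

 For each prefix of length $\rho$, let $U$ and $W$ consist of the
 labels $(\tau,u)$ with that prefix and with $u=1$ and $u=-1$,
 respectively.  Apply Lemma~\ref{lem:coordinate} with
 $h=(2\lambda)^{1/p}$ on $U$ and $h=0$ on $W$.  This is allowed because
 $M\geq2$.  These coordinates give the pair $(\tau,u),(\tau',u')$ the
 total weight
 \begin{equation}\label{eq:base}
 \lambda[\tau\sim_\rho\tau'](1-uu').
 \end{equation}

 Now fix $s\in\{1,\ldots,\kappa\}$ and put
 \[
 i=\rho-\lfloor s/3\rfloor,\qquad j=\rho+\kappa-s,\qquad
 w=2^{j-i}.
 \]
 Then $0\leq i\leq j$ and $w\leq2^{-2s/3}k$.  For each prefix of length
 $i$, divide the labels with that prefix into $U$ and $W$ according as
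 bit $j+1$ is $0$ or $1$.  Use bits $i+1,\ldots,j$ to number $w$
 windows, and give the label $(\tau,u)$ the sign $u$.  Append the $2^p$
 coordinates of Lemma~\ref{lem:filter}.

 Two labels lie on opposite sides and in the same window of one of
 these filters exactly when their words first differ in bit $j+1$.
 Step $s$ therefore contributes
 \begin{equation}\label{eq:step}
 \lambda\beta_s'(\tau,\tau')
 +\lambda uu'\bigl([\tau\sim_j\tau']-[\tau\sim_{j+1}\tau']\bigr),
 \end{equation}
 where $\beta_s'$ does not depend on the signs and
 \[
 0\leq\beta_s'(\tau,\tau')\leq Mw^p[\tau\sim_i\tau']
 \leq Mk^p2^{-2s/3}[\tau\sim_i\tau'].
 \]
 As $s$ varies, $j$ runs from $\rho$ to $\rho+\kappa-1$.  The sign
 terms in \eqref{eq:step} telescope to
 \[
 \lambda uu'\bigl([\tau\sim_\rho\tau']-[\tau=\tau']\bigr).
 \]
 Adding \eqref{eq:base} gives \eqref{eq:seed} with
 $\beta(\tau,\tau')=[\tau\sim_\rho\tau']+\sum_s\beta_s'(\tau,\tau')$.
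 This proves \eqref{eq:load}.  The number of coordinates used is at
 most
 \[
 R+2^pR\sum_{s\geq1}2^{-\lfloor s/3\rfloor}
 =(1+5\cdot2^p)R\leq2^{p+3}R.\qedhere
 \]
\end{proof}

\begin{lemma}[Parity filter]\label{lem:filter}
 Let $U$ and $W$ be disjoint subsets of a finite set.  Give each
 $i\in U\cup W$ a window $\alpha_i\in\{1,\ldots,w\}$ and a sign
 $u_i\in\{-1,1\}$.  If $\lambda>0$ and $M\lambda w^p\leq\delta^p$,
 there are $2^p$ coordinates that give total weight
 \[
 \lambda\bigl(g(\alpha_i-\alpha_j)+[\alpha_i=\alpha_j]\,u_iu_j\bigr)
 \]
 to each pair with $i\in U$ and $j\in W$, and weight zero to all other
 pairs.  The function $g$ depends only on $p$, and
 $0\leq g(t)\leq Mw^p$ for integers $|t|<w$.
\end{lemma}
\begin{proof}
 Put $r=p+1$ and $f(y)=y_+^p$.  For $t\in\mathbb Z$, define two sums
 over $\eta\in\{-1,1\}^r$ by
 \[
 \Sigma_0(t)=\sum_\eta f(rt+\eta_1+\cdots+\eta_r),\qquad
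 \Sigma_1(t)=\sum_\eta\eta_1\cdots\eta_r\,f(rt+\eta_1+\cdots+\eta_r).
 \]
 If $t\leq-1$, every term vanishes.  If $t\geq1$, every argument is
 nonnegative, so $\Sigma_1(t)$ is an $r$th difference of a polynomial
 of degree $p<r$.  Hence $\Sigma_1(t)=0$ for $t\ne0$.
 Integrating $p$ times gives
 \[
 \sum_{\eta_1,\ldots,\eta_p}\eta_1\cdots\eta_p\,
 f(y+\eta_1+\cdots+\eta_p)
 =p!\,\vol\{v\in[-1,1]^p:y+v_1+\cdots+v_p>0\}.
 \]
 Subtracting the values at $y=1$ and $y=-1$, we obtain
 \[
 \Sigma_1(0)=p!\,\vol\{v\in[-1,1]^p:|v_1+\cdots+v_p|\leq1\}
 \geq p!\,\vol B_1^p=2^p.
 \]

 Choose $\theta>0$ with $\theta^p=2\lambda/\Sigma_1(0)$, so that
 $\theta^p\leq\lambda$.  For each of the $2^p$ vectors $\eta$ with
 $\eta_1\cdots\eta_r=1$, define
 \[
 h_i=\theta\Bigl(r\alpha_i+\eta_1u_i+\sum_{a=3}^r\eta_a\Bigr)
 \quad(i\in U),\qquad
 h_j=\theta(r\alpha_j-\eta_2u_j)\quad(j\in W).
 \]
 These values lie in $[0,2rw\theta]$, and
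 $(2rw\theta)^p\leq M\lambda w^p\leq\delta^p$.
 Lemma~\ref{lem:coordinate} gives one coordinate for each such $\eta$.

 Fix $i\in U$ and $j\in W$, and put $t=\alpha_i-\alpha_j$.  Absorbing
 $u_i$ into $\eta_1$ and $u_j$ into $\eta_2$ shows that their total
 weight is
 \[
 \theta^p\sum_{\eta:\ \eta_1\cdots\eta_r=u_iu_j}
 f(rt+\eta_1+\cdots+\eta_r)
 =\frac{\theta^p}{2}\bigl(\Sigma_0(t)+u_iu_j\Sigma_1(t)\bigr).
 \]
 This has the required form with $g=\Sigma_0/\Sigma_1(0)$.  For
 $|t|<w$ we have $\Sigma_0(t)\leq2^{p+1}(rw)^p$, and so
 $g(t)\leq2(rw)^p\leq Mw^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
 Let $k=2^\kappa\geq1$.  Let $R=2^\rho$ and $n$ be the least powers of
 two with $R\geq20Mk^p$ and $n\geq\max\{1,\eps^p\}$.  Put $q=nR$.  Then
 \[
 k\leq R<40Mk^p,\qquad n\leq2(1+\eps)^p,\qquad
 \frac{Mk^p}{q}\leq\frac1n\leq\delta^p.
 \]
 Proposition~\ref{prop:seed} therefore gives a seed of scale $1/q$,
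 with load $\beta$.

 We relabel this seed in order to spread its load.  Identify the
 additive group of the field $\F_R$ with $\{0,1\}^\rho=\F_2^\rho$.
 Choose a $k$-element set $A\subset\F_R$ and label its elements by
 $\{0,1\}^\kappa$.  Let $\Lambda=A\times\F_R$.  For each nonzero
 $t\in\F_R$, the map
 \[
 \pi_t(a,b)=(at^2+bt,\ a)
 \]
 is a bijection from $\Lambda$ to $\{0,1\}^{\rho+\kappa}$.  Choose
 nonzero $t_1,\ldots,t_q\in\F_R$ with no value used more than $2q/R$
 times.  This is possible because $2(R-1)\geq R$.  Relabelling by
 $\pi_{t_\nu}$ gives $q$ seeds on $\Lambda$, with loads
 $\beta_\nu(\tau,\tau')=\beta(\pi_{t_\nu}\tau,\pi_{t_\nu}\tau')$.

 Let $\tau=(a,b)$ and $\tau'=(a',b')$ be distinct, and let
 $0\leq i\leq\rho$.  The polynomial $(a-a')t^2+(b-b')t$ has degree one
 or two, so it takes each value at most twice.  Exactly $R/2^i$ field
 elements begin with $i$ zero bits.  Hence
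 \[
 \#\{\nu:\pi_{t_\nu}\tau\sim_i\pi_{t_\nu}\tau'\}
 \leq\frac{2q}{R}\cdot\frac{2R}{2^i}=\frac{4q}{2^i}.
 \]
 Averaging \eqref{eq:load} and using $\sum_{s\geq1}2^{-s/3}<4$ gives
 \[
 \bar\beta(\tau,\tau')
 \leq\frac4R\Bigl(1+Mk^p\sum_{s\geq1}2^{-s/3}\Bigr)
 \leq\frac{20Mk^p}{R}\leq1.
 \]
 Lemma~\ref{lem:amplify} now yields $nkR^2\geq nk^{2p+1}$ equilateral
 points in dimension
 \[
 2^{p+3}nR^2+nkR\leq\Gamma nk^{2p},\qquad
 \Gamma:=2^{p+4}(40M)^2.
 \]

 If $d\geq\Gamma n$, take $k$ to be the largest power of two with
 $\Gamma nk^{2p}\leq d$.  Then $2k>(d/\Gamma n)^{1/(2p)}$, and
 \[
 e_p(d,\eps)\geq nk^{2p+1}
 \geq2^{-2p-1}(d/\Gamma)^{1+1/(2p)}\,n^{-1/(2p)}.
 \]
 Since $n^{1/(2p)}\leq\sqrt{2(1+\eps)}$, this is the asserted bound.
 If $d<\Gamma n$, then $d^{1/(2p)}/\sqrt{1+\eps}<(2\Gamma)^{1/(2p)}$,
 and \eqref{eq:trivial} suffices.
\end{proof}

\section{Rank obstruction and radius cost}

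Each coordinate of an equilateral set has a matrix of weights, and
these matrices sum to $J-I$, where every entry of $J$ equals $1$.  We
show that each of them is close to a matrix of small rank, with an
error controlled by the sum of its entries.

Write $\|E\|_*$ for the trace norm of $E$, the sum of its singular
values.  We use that $\|uv^{\mathsf T}\|_*=\|u\|_2\|v\|_2$, and that
$|\tr(\Pi E)|\leq\|E\|_*$ for every orthogonal projection $\Pi$.

\begin{lemma}[Low-rank approximation]\label{lem:approx}
 Let $D>0$, and let $x_1,\ldots,x_m\in\R$ satisfy
 $|x_i-x_j|\leq\delta+D$ for all $i,j$.  Put $K_{ij}=\phi(x_i-x_j)$ and
 $S=\sum_{i,j}K_{ij}$.  For all integers $k,L\geq1$ there is a
 decomposition $K=K'+E$ with
 \[
 \rank K'\leq4(p+1)(k+L),\qquad
 \|E\|_*\leq\frac{4pD^{p/2}L^{(p+1)/2}}{k^p}\sqrt S
 +\frac{2pD^pm}{2^{L/2}}.
 \]
\end{lemma}
\begin{proof}
 Put $a_i=x_i-\delta$ and $Q_{ij}=(a_i-x_j)_+^p$.  Then
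 $K=Q+Q^{\mathsf T}$, and the entries of $Q$ sum to $S/2$.  We may
 assume that $Q\ne0$.  Write
 \[
 Q=\int Q(t)\,dt,\qquad
 Q(t)_{ij}=p(a_i-t)^{p-1}[t<a_i]\,[x_j\leq t].
 \]
 Each $Q(t)$ has rank at most one.  It vanishes outside the interval
 $[\min_jx_j,\max_ia_i)$, which has length at most $D$.  Define
 \[
 F(t)=\#\{i:a_i>t\},\qquad G(t)=\#\{j:x_j\leq t\}.
 \]
 Then $\|Q(t)\|_*\leq pD^{p-1}\sqrt{F(t)G(t)}$.  The values of $t$ with
 $\min\{F(t),G(t)\}\leq2^{-L}m$ thus contribute to $Q$ a matrix of
 trace norm at most
 \begin{equation}\label{eq:tail}
 pD^p2^{-L/2}m.
 \end{equation}

 The functions $F$ and $G$ are monotone and right-continuous.  Cut the
 remaining range of $t$ wherever one of them passes one of the levels
 $m/2,m/4,\ldots,m/2^{L-1}$.  This gives at most $2L$ intervals
 $Y=[y_0,y_1)$, on each of which
 \[
 F_Y<F(t)\leq2F_Y,\qquad G_Y<G(t)\leq2G_Y
 \]
 for some constants $F_Y,G_Y$.  More than $F_Y$ indices satisfy
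 $a_i\geq y_1$.  The entries of $\int_YQ(t)\,dt$ therefore sum to at
 least $F_YG_Y\int_Yp(y_1-t)^{p-1}\,dt$, whence
 \begin{equation}\label{eq:mass}
 \sum_Y|Y|^pF_YG_Y\leq\frac S2.
 \end{equation}

 Divide each $Y$ into
 \[
 k_Y=\Bigl\lceil k\sqrt{|Y|/(DL)}\Bigr\rceil
 \]
 equal parts.  Since $\sum_Y|Y|\leq D$, the Cauchy--Schwarz inequality
 gives $\sum_Yk_Y\leq2(k+L)$.

 Let $\Delta=[t_0,t_1)$ be one of the parts, and consider
 $\int_\Delta Q(t)\,dt$.  Its rows with $a_i\leq t_0$ and its columns
 with $x_j\geq t_1$ vanish.  The rows with $a_i\geq t_1$ are values at
 $a_i$ of one vector polynomial of degree at most $p-1$, so they have
 rank at most $p$.  The columns with $x_j\leq t_0$ are all equal.
 After removing a matrix of rank at most $p+1$, only the block with
 $a_i,x_j\in(t_0,t_1)$ remains.  If this block has $n_\Delta$ rows and
 $n_\Delta'$ columns, its integral representation bounds its trace norm
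 by $p|\Delta|^p\sqrt{n_\Delta n_\Delta'}$.

 Within a fixed $Y$ we have $\sum_\Delta n_\Delta\leq2F_Y$ and
 $\sum_\Delta n_\Delta'\leq2G_Y$.  The trace norms of its blocks
 therefore sum to at most
 \[
 2p\left(\frac{|Y|}{k_Y}\right)^p\sqrt{F_YG_Y}
 \leq\frac{2p(DL)^{p/2}}{k^p}\sqrt{|Y|^pF_YG_Y}.
 \]
 By \eqref{eq:mass} and Cauchy--Schwarz, the sum over all $Y$ is at
 most $2pk^{-p}D^{p/2}L^{(p+1)/2}\sqrt S$.  The removed matrices have
 total rank at most $2(p+1)(k+L)$.  Adding \eqref{eq:tail} to the
 error, and doubling both bounds to account for $Q^{\mathsf T}$, proves
 the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
 Let $m$ points of $\R^d$ have all pairwise weights equal to $1$.  Let
 $K_\ell$ be the weight matrix of coordinate $\ell$, and let $S_\ell$
 be the sum of its entries.  Then
 \begin{equation}\label{eq:sum}
 \sum_{\ell=1}^dK_\ell=J-I,\qquad
 \sum_{\ell=1}^dS_\ell\leq m^2,\qquad
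 \sum_{\ell=1}^d\sqrt{S_\ell}\leq m\sqrt d.
 \end{equation}
 If $V\subset\R^m$ is a subspace of vectors with sum zero, and $\Pi$ is
 the orthogonal projection onto $V$, it follows that
 \begin{equation}\label{eq:trace}
 \dim V=-\sum_{\ell=1}^d\tr(\Pi K_\ell).
 \end{equation}

 No entry of $K_\ell$ exceeds $1$, so Lemma~\ref{lem:approx} applies
 with $D=1$.  Take
 \[
 L=\lceil2\log_2(8pd)\rceil,\qquad
 k=\Bigl\lceil\bigl(16p\sqrt d\,L^{(p+1)/2}\bigr)^{1/p}\Bigr\rceil,
 \]
 and write $K_\ell=K_\ell'+E_\ell$.  Let $V$ consist of the vectors
 with sum zero that lie in the kernel of every $K_\ell'$.  Counting
 equations gives
 \[
 \dim V\geq m-1-4(p+1)d(k+L).
 \]
 On the other hand, \eqref{eq:sum} and \eqref{eq:trace} give
 \[
 \dim V\leq\sum_{\ell=1}^d\|E_\ell\|_*
 \leq\frac{4pL^{(p+1)/2}}{k^p}\,m\sqrt d+\frac{2pdm}{2^{L/2}}
 \leq\frac m2.
 \]
 Hence $m\leq2+8(p+1)d(k+L)$.  Both $k$ and $L$ are
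 $O_p\bigl(d^{1/(2p)}(\log d)^{(p+1)/(2p)}\bigr)$, which proves the
 theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
 Here $p=2$.  The lower bound follows from Theorem~\ref{thm:lower} and
 \eqref{eq:trivial}.  If $\eps\leq1$, then $\Theta\geq2+d/4$, and the
 upper bound follows from Theorem~\ref{thm:upper}.  Assume that
 $\eps\geq1$, so that $d\delta^2\leq4\Theta$.  We keep the notation of
 \eqref{eq:sum}, and apply Lemma~\ref{lem:approx} only near the median
 of each coordinate.

 Fix $\ell$ and translate the values $x_1,\ldots,x_m$ of this
 coordinate to have median zero.  Divide the indices into a left, a
 central and a right group, according as $x_i<-6\delta$,
 $|x_i|\leq6\delta$ or $x_i>6\delta$.  Put
 $Z_\ell=\{i:|x_i|>5\delta\}$.  Each row of $K_\ell$ indexed by
 $Z_\ell$ has at least $m/2$ entries that are at least $16\delta^2$.
 Thus
 \begin{equation}\label{eq:far}
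 \delta^2|Z_\ell|\leq\frac{S_\ell}{8m}.
 \end{equation}

 For an $m$-by-$m$ matrix $N$, let $N^\circ$ be obtained by replacing
 all entries outside the central principal block by zero.  Let $N^Z$ be
 defined in the same way from the principal block indexed by $Z_\ell$.
 Suppose that $c\in\R^m$ satisfies the nine equations
 \begin{equation}\label{eq:moments}
 \sum_{i\in\mathcal G}c_i=\sum_{i\in\mathcal G}c_ix_i
 =\sum_{i\in\mathcal G}c_ix_i^2=0
 \qquad\text{for each of the three groups }\mathcal G.
 \end{equation}
 We have $K_\ell=N-P$, where
 \[
 N_{ij}=(|x_i-x_j|-\delta)^2,\qquad
 P_{ij}=(\delta-|x_i-x_j|)_+^2.
 \]
 Between two different groups, $N_{ij}$ is a quadratic polynomial in
 $x_i,x_j$, so these blocks contribute nothing to $c^{\mathsf T}Nc$.
 By \eqref{eq:moments}, the diagonal block of a group $\mathcal G$
 contributes
 \[
 -2\delta\sum_{i,j\in\mathcal G}c_ic_j|x_i-x_j|
 =4\delta\int\Bigl(\sum_{i\in\mathcal G}c_i[x_i\leq t]\Bigr)^2dt\geq0.
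 \]
 Therefore $c^{\mathsf T}(N-N^\circ)c\geq0$.

 The matrix $P$ is positive semidefinite.  Indeed,
 $P_{ij}=2\int_0^\delta(r-|x_i-x_j|)_+\,dr$, and the integrand is the
 inner product in $L^2(\R)$ of the indicators of $[x_i,x_i+r]$ and
 $[x_j,x_j+r]$.  A nonzero entry of $P-P^\circ$ has one index outside
 the central group, and the two values differ by less than $\delta$.
 Both indices then lie in $Z_\ell$.  Hence
 $P-P^\circ=P^Z-(P^\circ)^Z$, and $(P^\circ)^Z$ is positive
 semidefinite.  We conclude that
 \begin{equation}\label{eq:central}
 c^{\mathsf T}K_\ell c\geq
 c^{\mathsf T}K_\ell^\circ c-c^{\mathsf T}P^Zc,
 \qquad\|P^Z\|_*=\tr P^Z=\delta^2|Z_\ell|.
 \end{equation}

 Apply Lemma~\ref{lem:approx} to the central group, with
 \[
 D=11\delta,\qquad
 L=\lceil2\log_2(2^{14}\Theta)\rceil,\qquad
 k=\lceil38\,\Theta^{1/4}L^{3/4}\rceil.
 \]
 After padding with zeros, this gives $K_\ell^\circ=K_\ell'+E_\ell$.
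 Let $V$ consist of the vectors that satisfy \eqref{eq:moments} and lie
 in the kernel of $K_\ell'$ for every $\ell$.  These vectors have sum
 zero, and
 \[
 \dim V\geq m-9d-12d(k+L).
 \]
 Sum \eqref{eq:central} over an orthonormal basis of $V$.  By
 \eqref{eq:sum}, \eqref{eq:trace} and \eqref{eq:far},
 \[
 \dim V\leq\sum_{\ell=1}^d\bigl(\|E_\ell\|_*+\delta^2|Z_\ell|\bigr)
 \leq\left(\frac{176L^{3/2}\sqrt\Theta}{k^2}
 +\frac{1936\,\Theta}{2^{L/2}}+\frac18\right)m
 \leq\frac{3m}8.
 \]
 Thus $m=O(d(k+L))$.  Since $\Theta\geq2$, both $k$ and $L$ are
 $O(\Theta^{1/4}(\log\Theta)^{3/4})$.  This proves the upper bound.

 The two bounds show that $e_2(d,\eps_d)/d$ is bounded exactly when
 $\Theta$ is bounded, that is, when
 $\liminf_{d\to\infty}\eps_d/\sqrt d>0$.
\end{proof}

Rounding the cube by a small Euclidean ball reduces the number of
equilateral points from $2^d$ to $d^{5/4+o(1)}$.  Linear growth returns
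only at radius of order $\sqrt d$.  The logarithm in the upper bound
comes from the dyadic levels in Lemma~\ref{lem:approx}, and we have not
determined whether it is needed.

\medskip
\noindent\textbf{Question.} For $0<\eps\leq1$, is
$e_2(d,\eps)/d^{5/4}$ unbounded as $d\to\infty$?

\end{document}
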